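# The spherical Plancherel theorem for a reductive symmetric space via the constant term operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Plancherel theorem for spherical Schwartz functions on a reductive symmetric space, a theorem due to Delorme and to van den Ban and Schlichtkrull. We extend the constant term to a continuous operator on all tempered spherical functions, whether or not they are eigenfunctions. Its transpose gives the wave packet transform. Along the way we construct the normalized Eisenstein integrals for imaginary parameters, and prove their regularity, their uniform tempered estimates and the Maass–Selberg relations.

## 1 Introduction

Let $X=G/H$, where $G$ is a reductive group of Harish-Chandra's class and $H$ is open in the fixed point group of an involution $\sigma$. Let $K$ be a $\sigma$-stable maximal compact subgroup and $(\tau,V_\tau)$ a finite dimensional unitary representation of $K$. A function $f:X\to V_\tau$ is *spherical* if $f(kx)=\tau(k)f(x)$. The spherical Plancherel theorem decomposes the spaces $\mathcal C(X:\tau)$ and $L^2(X:\tau)$ of Schwartz and square integrable spherical functions. It consists of the inversion formula
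$$f=\sum_{P}|W(\mathfrak a_P)|^{-1}\,\mathcal J_P\mathcal F_Pf$$
and a description of the kernels and images of the Fourier transforms $\mathcal F_P$ and the wave packet transforms $\mathcal J_P$. The sum is over association classes of $\sigma$-parabolic subgroups. The complete statement is Theorem 9.1.

For groups the theorem is due to Harish-Chandra [HC]. For general $X$ it was proved by Delorme [D1], building on joint work with Carmona [CD], and by van den Ban and Schlichtkrull [BS]. The first proof rests on the meromorphic continuation of $H$-fixed distribution vectors and on truncation. The second rests on the most continuous part of the decomposition, a residue calculus and a vanishing theorem for meromorphic families. Both use the constant term for families of eigenfunctions [C] and the wave packet theorem of [BCD]. At the level of $L^2$, and for algebraic $X$, the decomposition was later recovered from the theory of real spherical spaces [DKKS].

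We use none of this machinery. Apart from structure theory and basic analysis, our one input is Theorem 2.1 on the discrete series. It comes from the work of Oshima and Matsuki, on which [D1] and [BS] also depend. We take the finite dimensionality of the discrete part from that work, whereas [BS] reproves it. We do not need the regularity of the infinitesimal characters. Eisenstein integrals are constructed only for imaginary parameters, which are the ones that occur in the theorem.

The earlier proofs begin with eigenfunctions and integrate them. We begin with the transforms and obtain the eigenfunctions last, as their kernels.

Section 3 shows that the joint spectrum of the invariant differential operators has only finitely many real parts. In Section 4 this allows us to solve Harish-Chandra's ordinary differential equation for the constant term with operators in place of eigenvalues. The solution is an operator $c_P$ on all tempered functions. Wave packets are defined by transposition in Section 5, so that they are automatically Schwartz functions. Translating a wave packet to infinity computes its norm, and this gives the $L^2$-theory with measurable $C$-functions.

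It remains to prove that the $C$-functions are unitary and smooth. This reduces to a problem on a half line. We solve it in Section 7 by alternating Green's formula with an a priori estimate from Section 6. Sections 8 and 9 draw the conclusions.

Several ideas are borrowed.

- The comparison of $L^2(X)$ with $L^2$-spaces at infinity is Bernstein's idea, developed in [SV] and [DKKS]. These works also exploit a gap in the real parts of the exponents.
- The joint spectral resolution of the invariant operators is used for scattering in [D2].
- Scattering theory for $G/K$ goes back to [S]. Related operator treatments in rank one are [CH] and [HT].
- The cusp form argument in Proposition 4.5 and the reduction to maximal parabolic subgroups are Harish-Chandra's.
- From the theory of Schrödinger operators we take Zhislin's localization of Weyl sequences (Lemma 3.4), the Rellich–Morawetz virial identity (Lemma 6.1) and the Weyl–Titchmarsh function (Lemma 7.4).

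## 2 Notation and preliminaries

The structure theory recalled here can be found in [B3] and [B4].

Let $\theta$ be the Cartan involution of $K$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p=\mathfrak h\oplus\mathfrak q$ be the decompositions for $\theta$ and $\sigma$. Fix a $G$- and $\sigma$-invariant form $B$ on $\mathfrak g$ for which $-B(\cdot,\theta\,\cdot)$ is an inner product. It identifies subspaces with their duals, normalizes their Lebesgue measures, and defines the Casimir operator $\Omega$. Let $\mathfrak a$ be maximal abelian in $\mathfrak p\cap\mathfrak q$, with root system $\Sigma$ and Weyl group $W$.

Let $\mathcal P$ be the set of $\sigma\theta$-stable parabolic subgroups $P=M_PA_PN_P$ containing $\exp\mathfrak a$. Put $M_{1P}=M_PA_P$ and $\mathfrak a_P=\operatorname{Lie}(A_P)\cap\mathfrak q$, and let $W_P$ be the centralizer of $\mathfrak a_P$ in $W$. The positive chambers $\mathfrak a_P^+\subset\mathfrak a_P$ are the facets of $\Sigma$. We write $P\sim Q$ if $\mathfrak a_P$ and $\mathfrak a_Q$ are $W$-conjugate. In that case $W(\mathfrak a_Q|\mathfrak a_P)$ is the set of isomorphisms $\mathfrak a_P\to\mathfrak a_Q$ induced by $W$. Put $W(\mathfrak a_P)=W(\mathfrak a_P|\mathfrak a_P)$.

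**Levi subspaces.** Define
$$Z_P=M_{1P}N_K(\mathfrak a)H/H,\qquad X_P=M_PN_K(\mathfrak a)H/H .$$
Then $X_P$ is the disjoint union of the reductive symmetric spaces $M_P/M_P\cap vHv^{-1}$, for $v\in W_P\backslash W/W_{K\cap H}$. Moreover $Z_P\simeq X_P\times\mathfrak a_P$ and $Z_G=X$. Everything defined or proved for $X$ applies to $X_P$ and $Z_P$, one orbit at a time, with $\tau$ restricted to $K\cap M_P$.

**Polar coordinates.** Fix a minimal $P_0\in\mathcal P$, with chamber $\mathfrak a^+$, and representatives $\mathcal W\subset N_K(\mathfrak a)$ for $W/W_{K\cap H}$. Each $x\in X$ has the form $k\exp(Y)vH$ with $k\in K$, $v\in\mathcal W$ and a unique $Y=\kappa(x)\in\overline{\mathfrak a^+}$. Put $l=|\kappa|$. We normalize the invariant measure so that restriction to the points $\exp(Y)v$ gives a unitary isomorphism
$$L^2(X:\tau)\simeq\bigoplus_{v\in\mathcal W}L^2(\mathfrak a^+,J\,dY)\otimes V_\tau^{Z_K(\mathfrak a)\cap vHv^{-1}},\qquad J=\prod_{\alpha>0}(2\sinh\alpha)^{m_\alpha^+}(2\cosh\alpha)^{m_\alpha^-}. \tag{2.1}$$
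The multiplicities $m_\alpha^\pm$ depend on $v$, and their sum is $\dim\mathfrak g_\alpha$. We write $\nabla$ for the gradient in $Y$.

Let $P\ne G$ and choose $P_0\subset P$. Then (2.1) holds for $Z_P$ with the same $\mathcal W$, the chamber and the product now referring to the roots of $\mathfrak m_{1P}$. For $z\in Z_P$, let $\beta_P(z)$ be the minimum, over the simple roots $\alpha$ that occur in $\mathfrak n_P$, of the value of $\alpha$ on the polar coordinate of $z$ in $Z_P$. Choose $Y_P\in\mathfrak a_P$ on which all these simple roots equal $1$. Translation by $tY_P$ adds $t$ to $\beta_P$.

Put $r_Pf=e^{\rho_P}f|_{Z_P}$, where $\rho_P=\frac12\operatorname{tr}\operatorname{ad}|_{\mathfrak n_P}$ is evaluated on the $\mathfrak a_P$-coordinate. Comparison of the two versions of (2.1) shows that
$$f\mapsto j_P^{1/2}r_Pf\quad\text{is unitary from }L^2(X:\tau)\text{ onto }L^2(\{\beta_P>0\}:\tau). \tag{2.2}$$
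Here $j_P$ is the product of $(1-e^{-2\alpha})^{m_\alpha^+}(1+e^{-2\alpha})^{m_\alpha^-}$ over the roots of $\mathfrak n_P$. Thus $j_P=1+O(e^{-\beta_P})$, and $j_P$ is bounded away from $0$ on $\{\beta_P\ge1\}$.

If $\mathfrak a_G=0$, let $Q_i\supset P_0$ be the maximal element of $\mathcal P\setminus\{G\}$ attached to the simple root $\alpha_i$. Let $\Gamma_i\subset\overline{\mathfrak a^+}$ be the cone on which $\alpha_i$ is the largest simple root. These cones cover $\overline{\mathfrak a^+}$, they overlap in null sets, and $l\le C\beta_{Q_i}$ over $\Gamma_i$.

**Invariant differential operators.** Let $\mathfrak b\supset\mathfrak a$ be a Cartan subspace of $\mathfrak q$, with Weyl group $W(\mathfrak b)$. Real and imaginary parts in $\mathfrak b_{\mathbb C}^*$ refer to the real form $i(\mathfrak b\cap\mathfrak k)\oplus\mathfrak a$. The elements of $W(\mathfrak b)$ that map $\mathfrak a_P$ into $\mathfrak a$ have the same restrictions to $\mathfrak a_P$ as the elements of $W$ (cf. [HC, I, pp. 111–112]). Let $\gamma:\mathbb D(X)\to S(\mathfrak b)^{W(\mathfrak b)}$ be the Harish-Chandra isomorphism.

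Let $\bar{\mathfrak p}_0$ be the Lie algebra of $\theta P_0$. For $D\in\mathbb D(X)$, represented in $U(\mathfrak g)^H$, and for $v\in\mathcal W$, write
$$\operatorname{Ad}(v)D\equiv D'+D''\mod U(\mathfrak g)\operatorname{Ad}(v)\mathfrak h,\qquad D'\in U(\bar{\mathfrak p}_0\cap\mathfrak m_{1P}),\quad D''\in\bar{\mathfrak n}_PU(\bar{\mathfrak p}_0). \tag{2.3}$$
On the orbit of $vH$ in $Z_P$ put $\mu_P(D)=e^{\rho_P}\circ D'\circ e^{-\rho_P}$. The maps $\mu_P$ are algebra homomorphisms, transitive in $P$ and compatible with formal adjoints. Under the Harish-Chandra isomorphisms, $\mu_P$ becomes the inclusion of $S(\mathfrak b)^{W(\mathfrak b)}$ in the invariants of the centralizer of $\mathfrak a_P$. Differentiation along $Y\in\mathfrak a_P$ corresponds to $Y$.

**Function spaces.** Let $|f|_k(x)^2=\sum_u|L_uf(x)|^2$, where $u$ runs over the words of length at most $k$ in an orthonormal basis of $\mathfrak g$. For spherical $f$ this function is $K$-invariant. With $\|\cdot\|$ the $L^2$-norm, put
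$$\|f\|_{n,k}=\|(1+l)^n|f|_k\|\qquad(n\in\mathbb Z,\ k\in\mathbb N).$$
Let $\mathcal H_n=\mathcal H_n(X)$ be the Fréchet space of smooth spherical functions for which these norms are finite for all $k$. Put
$$\mathcal C=\bigcap_n\mathcal H_n,\qquad \mathcal T=\bigcup_n\mathcal H_n .$$

Since $x\sigma(x)^{-1}\in K\exp(2\kappa(x))K$, the difference $|\kappa(gx)-\kappa(x)|$ is bounded by a continuous function of $g$ that vanishes on $K$. By convolution with a bump function we therefore obtain a smooth $K$-invariant $w$ with $1+l\le w\le3+l$, whose derivatives of positive order are bounded. In the same way we obtain $\tilde\beta_P$ on $Z_P$ with $|\tilde\beta_P-\beta_P|\le1$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. The cutoffs $\varphi_R=1-\chi(w/R)$ show that compactly supported functions are dense in each $\mathcal H_n$. Also $\|f\|_{n,k}\asymp\|w^nf\|_{0,k}$.

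Let $\Theta(x)=\Xi(x\sigma(x)^{-1})^{1/2}$, with $\Xi$ Harish-Chandra's function. By [B3, Thm. 17.1, Cor. 17.6], the Schwartz space of $X$ is defined equally by weighted $L^2$-norms and by the seminorms $\sup(1+l)^n\Theta^{-1}|f|_k$, and $(1+l)^{-n}\Theta\in L^2$ for large $n$. Thus $\mathcal C=\mathcal C(X:\tau)$. Multiplying by powers of $w$, we find $n_0,k_0$ such that
$$\sup\,(1+l)^{n-n_0}\Theta^{-1}|f|_k\le C\|f\|_{n,k+k_0}. \tag{2.4}$$

**The discrete series.** We use the following known result.

**Theorem 2.1.** *Let $\mathfrak a_G=0$. The space $\mathcal A_2(X:\tau)$ of $\mathbb D(X)$-finite functions in $L^2(X:\tau)$ is finite dimensional and contained in $\mathcal C$. The characters of $\mathbb D(X)$ that occur in it are of the form $\gamma(\,\cdot:\Lambda)$ with $\Lambda$ real.*

The inclusion is [B1, Thm. 7.3]. By [OM, Theorem, p. 359] the parameters $\Lambda$ are real and form a closed discrete set. (One reduces to semisimple groups by passing to a finite cover of a component of $X$.) Since $\Omega$ is bounded above on $L^2(X:\tau)$, only finitely many $\Lambda$ occur. Each eigenspace is finite dimensional by [B2, Lemma 3.9].

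Put $\mathcal A_P=\mathcal A_2(X_P:\tau)$. This space is a finite orthogonal sum of subspaces $\mathcal A_P(\Lambda)$, with $\Lambda$ real and orthogonal to $\mathfrak a_P$, such that
$$\mu_P(D)(e^\nu\psi)=\gamma(D:\Lambda+\nu)\,e^\nu\psi\qquad(\psi\in\mathcal A_P(\Lambda),\ \nu\in i\mathfrak a_P^*).$$
We write $\mu_P(D:\nu)$ for the resulting endomorphism of $\mathcal A_P$. Orthogonal projection onto $\mathcal A_P$ in the variable $X_P$ defines a continuous operator $\pi_P$ on each $\mathcal H_n(Z_P)$. It commutes with $\mu_P(D)$.

## 3 The joint spectrum

**Lemma 3.1.** *Let $D\in\mathbb D(X)$ have order at most $d$, let $P\ne G$, and let $f$ be smooth and spherical. Then*
$$|Df|_k\le C|f|_{k+d}\quad\text{on }X, \tag{3.1}$$
$$|r_PDf-\mu_P(D)r_Pf|_k\le Ce^{-\beta_P}e^{\rho_P}|f|_{k+d}\quad\text{on }\{\beta_P\ge0\}. \tag{3.2}$$

*Proof:* By invariance it suffices to consider points $av$ with $a\in\exp\overline{\mathfrak a^+}$. The right actions of $D'$ and $D''$ in (2.3) commute with left derivatives. At $a$ they are given by the left derivatives corresponding to $\operatorname{Ad}(a)D'$ and $\operatorname{Ad}(a)D''$. The first of these elements stays bounded, and the second is $O(e^{-\beta_P})$. ∎

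Let $\varphi$ be a smooth $K$-invariant function. At a point $x$ we have $[D,\varphi]=[D,\varphi-\varphi(x)]$. Hence (3.1) gives
$$|[D,\varphi]f|_k(x)\le C\,|\varphi-\varphi(x)|_{k+d}(x)\,|f|_{k+d}(x). \tag{3.3}$$
Put $\tilde r_P=\chi(\tilde\beta_P)r_P$. By (2.2) it maps $\mathcal H_n(X)$ continuously to $\mathcal H_n(Z_P)$. By (3.2) and (3.3),
$$\big\|e^{\beta_P}(1+l)^n|\tilde r_PDf-\mu_P(D)\tilde r_Pf|_k\big\|\le C\|f\|_{n,k+d}. \tag{3.4}$$
The function inside the norm is supported in $\{\beta_P\geq1\}$.

Let $\Delta=\mathrm{const}-\Omega$, with the constant so large that $\Delta\ge1$ and $\mu_P(\Delta)\ge1$ on spherical functions, for all $P$. On spherical functions $\Delta$ differs from Nelson's Laplacian by a constant matrix. By [N], $\Delta$ is therefore essentially self-adjoint on $\mathcal H_0$, this space is the common domain of the powers of $\Delta$, and $\|f\|_{0,2k}\asymp\|\Delta^kf\|$.

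By (3.1) the operators $D\Delta^{-d}$ are bounded. They commute, and they are self-adjoint when $D$ is formally so. Hence $\mathbb D(X)$ has a joint spectral resolution in $L^2(X:\tau)$. Its support is a set $S\subset\mathfrak b_{\mathbb C}^*/W(\mathfrak b)$, on which $D$ is represented by the function $\gamma(D:\cdot\,)$.

**Lemma 3.2.** *Let $d,k$ be even, and let $D$ range over a finite dimensional normed space of invariant operators of order at most $d$. Suppose that $A\ge1$, that $D$ has norm at most $A$, and that $|\gamma(D:\cdot\,)|\ge1/A$ on $S$. Then $D$ is an automorphism of each $\mathcal H_n$, and*
$$\|D^{-1}f\|_{n,k}\le CA^{2|n|+1}\|f\|_{n,k+|n|d}.$$
*Moreover, $\|\Delta^{-1}f\|_{n,k+2}\le C\|f\|_{n,k}$.*

*Proof:* For $n=0$ this is the spectral theorem. We use induction on $|n|$ and the identity
$$\varphi D^{-1}-D^{-1}\varphi=D^{-1}[D,\varphi]D^{-1}.$$
For a weight $n>0$ take $\varphi=w^n(1+\epsilon w)^{-n}$. By (3.3),
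$$\|[D,\varphi]g\|_{0,k}\le CA\|g\|_{n-1,k+d},$$
uniformly for $0<\epsilon\leq1$. Apply the induction hypothesis and let $\epsilon\to0$.

For the weight $-n$ it suffices by density to treat $f=w^ng$ with $g\in\mathcal C$. Apply the identity to $g$ with $\varphi=w^n$, and use $\|[D,w^n]g\|_{1-n,k}\le CA\|g\|_{0,k+d}$.

For $D=\Delta$ each inverse gains two derivatives and the commutator loses at most two. This gives the last assertion. ∎

**Corollary 3.3.** *A spherical distribution $f$ belongs to $\mathcal H_n$ if and only if $(1+l)^n\Delta^kf\in L^2$ for all $k$. In that case $\|f\|_{n,2k}\le C\|\Delta^kf\|_{n,0}$.*

*Proof:* Extend $\Delta^{-k}$ by continuity to $(1+l)^{-n}L^2$. Testing against $\mathcal C$ shows that $f=\Delta^{-k}\Delta^kf$. ∎

In particular, a $\mathbb D(X)$-finite spherical function belongs to $\mathcal T$ if it and its images under the powers of $\Delta$ are $O((1+l)^N\Theta)$. Together with (2.4), this shows that a joint eigenfunction lies in $\mathcal T$ exactly when it is tempered in the usual sense.

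**Lemma 3.4.** *The real parts of the elements of $S$ form a finite set.*

*Proof:* We use induction on $\dim\mathfrak a$. In $X=X_G\times\mathfrak a_G$ the second factor contributes only to imaginary parts, so we may assume $\mathfrak a_G=0$. By Theorem 2.1 only finitely many points of $S$ are eigenvalues.

Let $\zeta\in S$ be any other point. Choose unit vectors $f_j$ whose spectral supports shrink to $\zeta$. They are bounded in $\mathcal H_0$, and $(D-\gamma(D:\zeta))f_j\to0$ for all $D$. Their weak limit points are eigenfunctions, hence zero. By Rellich's lemma $f_j\to0$ locally in $L^2$.

After passing to a subsequence, we therefore find an index $i$ and numbers $R_j\to\infty$ such that the norms of
$$g_j=\chi(\tilde\beta_{Q_i}/R_j)\,r_{Q_i}f_j$$
are bounded away from $0$. By (3.2) and (3.3), $(\mu_{Q_i}(D)-\gamma(D:\zeta))g_j\to0$. Thus $\zeta$ lies in the closure of the image of the joint spectrum of $Z_{Q_i}=X_{Q_i}\times\mathfrak a_{Q_i}$. The induction hypothesis applies to $X_{Q_i}$. ∎

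## 4 The constant term operator

Fix $P\ne G$. We omit the index $P$ where possible. On $Z=Z_P$ put $T_tg(z)=g(\exp(tY_P)z)$, and let $\partial$ be the generator of $T_t$. Define $a_j\in\mathbb D(X)$ by
$$p(z)=\sum_{j=0}^{h}a_jz^j,\qquad \gamma(p(z):\zeta)=\prod_{s\in W(\mathfrak b)}\big(z-(s\zeta)(Y_P)\big).$$
The factor with $s=1$ shows that
$$\sum_j\partial^j\mu(a_j)=0. \tag{4.1}$$
For an operator $b$ from functions on $X$ to functions on $Z$, put
$$\mathcal Lb=\sum_j\partial^j\,b\,a_j .$$
Call $b$ *equivariant* if $bD=\mu(D)b$ for all $D$. By (4.1), an equivariant $b$ satisfies $\mathcal Lb=0$.

Let $\mathcal H_{m,\delta}$ be defined like $\mathcal H_m(Z)$, but with the weight $e^{\delta\beta}(1+l)^m$.

**Lemma 4.1.** *There is $\delta_0\in(0,\frac14]$ such that, for $0<\delta\le\delta_0$ and all $n,m$, the map $\mathcal L$ is a bijection of the space of continuous operators $\mathcal H_n(X)\to\mathcal H_{m,\delta}$. Its inverse is given by a formula independent of $\delta$. It multiplies the constants in the continuity estimates by at most $C\delta^{-N}$, with $N$ depending only on $n$ and $m$.*

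*Proof:* By Lemma 3.4 we can choose $\delta_0$ so that, for $\zeta\in S$, no root of $\gamma(p(\cdot):\zeta)$ has real part in $(-4\delta_0,0)$. Let $\operatorname{Re}z=-\eta$, with $0<\eta\le2\delta_0$. Then $|\gamma(p(z):\cdot\,)|\ge\eta^h$ on $S$. By Lemma 3.2,
$$\|p(z)^{-1}f\|_{n,k}\le C(|1+z|/\eta)^{N_1}\|f\|_{n,k'},$$
where $N_1$ depends only on $n$. The inverse is holomorphic in $z$. Put $M=N_1+h+2$ and
$$G_t=\frac1{2\pi i}\int_{\operatorname{Re}z=-\eta}e^{tz}(1+z)^{-M}p(z)^{-1}\,dz .$$
This operator is independent of $\eta$ and commutes with $\mathbb D(X)$. It satisfies
$$\|\partial_t^jG_tf\|_{n,k}\le C\eta^{-N_1}e^{-\eta t}\|f\|_{n,k'}\quad(j\le h),\qquad \sum_ja_j\partial_t^jG_t=1_{t>0}\,\frac{t^{M-1}e^{-t}}{(M-1)!}.$$
Define
$$\mathcal Gb=\int_{\mathbb R}T_{-t}(1+\partial)^M\,b\,G_t\,dt .$$
In each norm of $\mathcal H_{m,\delta}$, the operator $T_{-t}$ is bounded by $Ce^{\delta t}(1+|t|)^{|m|}$. Use $\eta=2\delta$ for $t>0$ and $\eta=\delta/2$ for $t<0$. Then the integral converges and satisfies the asserted bound.

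Integration by parts shows that $\mathcal L\mathcal Gb$ and $\mathcal G\mathcal Lb$ both equal
$$\int_0^\infty\frac{t^{M-1}e^{-t}}{(M-1)!}\,T_{-t}(1+\partial)^Mb\,dt=b.\qquad∎$$

Write $\beta_\pm=\max(\pm\beta,0)$ and $\varpi_N=(1+\beta_-)^{-N}e^{\delta_0\beta_+/2}$.

**Theorem 4.2.** *There is an equivariant operator $c_P:\mathcal T(X)\to\mathcal T(Z_P)$ with the following property. For each $n$ there is an $N$, and for each $k$ there are $k'$ and $C$, such that*
$$\big\|\varpi_N(1+l)^n|c_Pf-\tilde r_Pf|_k\big\|\le C\|f\|_{n,k'}. \tag{4.2}$$
*In particular, $c_P$ maps $\mathcal H_n(X)$ continuously to $\mathcal H_{n-N}(Z_P)$.*

*Conversely, let $c':\mathcal H_n(X)\to\mathcal H_m(Z_P)$ be continuous and equivariant. If $c'-\tilde r_P$ is continuous into $\mathcal H_{m,\delta}$ for some $\delta>0$, then $c'=c_P$.*

*Proof:* Fix $n$. By (4.1) and (3.4), the operator
$$\mathcal L\tilde r=\sum_j\partial^j(\tilde ra_j-\mu(a_j)\tilde r)$$
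maps $\mathcal H_n$ to $\mathcal H_{n,\delta}$, with bounds uniform for $0<\delta\le\delta_0$. Put
$$c=\tilde r-\mathcal G(\mathcal L\tilde r).$$
Then $\mathcal Lc=0$, and
$$\|e^{\delta\beta}(1+l)^n|cf-\tilde rf|_k\|\le C\delta^{-N}\|f\|_{n,k'}.$$
Square this inequality, multiply by $\delta^{2N}$ and integrate over $0<\delta\le\delta_0$. The result is (4.2), with $N+1$ in place of $N$.

By (3.4), the operator $cD-\mu(D)c$ is continuous into $\mathcal H_{n,\delta}$. It is annihilated by $\mathcal L$, so it is zero by Lemma 4.1.

For the converse, $c'-c$ is annihilated by $\mathcal L$. It is continuous into $\mathcal H_{m,\delta}$ after decreasing $m$ and $\delta$. Hence it is zero. This also shows that the operators obtained for different $n$ agree. ∎

Put $c_G=I$. For $P\subset Q$, let $c_P^Q:\mathcal T(Z_Q)\to\mathcal T(Z_P)$ be the operator attached to the parabolic subgroup $P\cap M_{1Q}$ of $M_{1Q}$.

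**Corollary 4.3.**

(a) *If $P\subset Q$, then $c_P=c_P^Qc_Q$.*

(b) *If $u\in N_K(\mathfrak a)$, then $(c_{uPu^{-1}}f)(uz)=\tau(u)(c_Pf)(z)$.*

(c) *On $X=X_G\times\mathfrak a_G$, the operator $c_P$ acts in the first variable, by the corresponding operator for $X_G$.*

(d) *If $f\in\mathcal T$ is $\mathbb D(X)$-finite, then $c_Pf$ is an exponential polynomial in the $\mathfrak a_P$-variable, with imaginary exponents. Moreover $(r_Pf-c_Pf)(\exp(tY)z)\to0$ as $t\to\infty$, for all $z\in Z_P$ and $Y\in\mathfrak a_P^+$.*

By (d), $c_P$ extends the constant term of [HC] and [C].

*Proof:* Assertions (b) and (c) follow from the uniqueness in Theorem 4.2, applied on $\mathcal H_0$, and from density. The same applies to (a). Indeed, on $\{\beta_P\ge4\}$ both $\beta_Q$ and $\beta_{P\cap M_{1Q}}$ are at least $\beta_P$, and
$$c_P^Qc_Q-r_P=(c_P^Q-r_P^Q)c_Q+r_P^Q(c_Q-r_Q).$$

In (d), the function $c_Pf$ is finite under $S(\mathfrak a_P)$, since this algebra is integral over $\mu_P(\mathbb D(X))$. Polynomial growth forces the exponents to be imaginary. The limit follows from (4.2) and the local Sobolev inequality. ∎

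**Lemma 4.4.** *Let $\mathfrak a_G=0$. For each $n$ there are $k$, $C$ and $\delta>0$ such that, for $f\in\mathcal H_n$ and large $R$,*
$$\big\|1_{l\ge R}(1+l)^n(|f|+|\nabla f|)\big\|\le C\sum_i\|c_{Q_i}f\|_{n,1}+Ce^{-\delta R}\|f\|_{n,k}.$$

*Proof:* Over $\Gamma_i$ we have $l\le C\beta_{Q_i}$ and $e^{\rho_{Q_i}}(|f|+|\nabla f|)\le C|r_{Q_i}f|_1$. Apply (2.2) and (4.2). ∎

Put $\mathcal R_P=\pi_Pc_P$. We regard $\mathcal R_Pf$ as a function $\mathfrak a_P\to\mathcal A_P$.

**Proposition 4.5.** *If $f\in\mathcal T$ and $\mathcal R_Pf=0$ for all $P\ne G$, then $f=\pi_Gf$. In particular, the $\mathcal R_P$, for $P\in\mathcal P$, have no common kernel in $\mathcal T$.*

*Proof:* We use induction on the rank of $\Sigma$. By Corollary 4.3(c) we may assume $\mathfrak a_G=0$. By Corollary 4.3(a) and the induction hypothesis, $c_{Q_i}f=0$ for all $i$. Apply Lemma 4.4 to the functions $\Delta^kf$. They are all square integrable, so $f\in\mathcal H_0$.

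The common kernel $\mathcal K$ of the $c_{Q_i}$ in $\mathcal H_0$ is closed and $\mathbb D(X)$-invariant. It is invariant under $\Delta^{-1}$, because $\mu_{Q_i}(\Delta)$ is injective on $\mathcal T(Z_{Q_i})$ by Lemma 3.2. Hence it is invariant under the spectral projections $1_{[1,\lambda]}(\Delta)$.

On $1_{[1,\lambda]}(\Delta)\mathcal K$ the norms $\|\cdot\|_{0,k}$ are all equivalent. By Lemma 4.4 and Rellich's lemma, the unit ball of this space is precompact. The space is therefore finite dimensional, and so contained in $\mathcal A_2(X:\tau)$. Now let $\lambda\to\infty$. ∎

## 5 The wave packet transform

Let $\hat g(\nu)=\int_{\mathfrak a_P}g(Y)e^{-\nu(Y)}dY$, and let $d\nu$ be the measure on $i\mathfrak a_P^*$ that makes this transform unitary. Put
$$\mathcal S_P=\mathcal S(i\mathfrak a_P^*)\otimes\mathcal A_P,\qquad \mathcal L^2_P=L^2(i\mathfrak a_P^*)\otimes\mathcal A_P .$$
For $f\in\mathcal T$, define the tempered distribution
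$$\mathcal F_Pf=(\mathcal R_Pf)^\wedge .$$
Then $\mathcal F_PD=\mu_P(D:\cdot\,)\mathcal F_P$.

**Proposition 5.1.** *There is a continuous operator $\mathcal J_P:\mathcal S_P\to\mathcal C$ such that $\langle f,\mathcal J_P\phi\rangle=\langle\mathcal F_Pf,\phi\rangle$ for all $f\in\mathcal T$.*

**Remark 5.2.** In view of Theorem 8.2 below, this is the wave packet theorem of [HC, II] and [BCD] for normalized Eisenstein integrals.

*Proof:* Write $\phi=\hat g$. Then $g\in\mathcal C(Z_P)$ by Theorem 2.1. Fix $n$. For large $k$ and $N$, Theorem 4.2 and Lemma 3.2 give
$$|\langle c_Pf,g\rangle|=|\langle c_P\Delta^{-k}f,\mu_P(\Delta)^kg\rangle|\le C\|f\|_{-n,0}\|g\|_{n+N,2k}.$$
Thus the functional is represented by a function $\mathcal J_P\phi\in(1+l)^{-n}L^2$, which depends continuously on $\phi$. This holds for every $n$. Since $\Delta^k\mathcal J_P\phi=\mathcal J_P(\mu_P(\Delta:\cdot\,)^k\phi)$, Corollary 3.3 finishes the proof. ∎

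**Lemma 5.3.** *There is a countable partition of $S$ into bounded Borel sets $\omega$ such that $c_P$ is bounded from each spectral subspace $L^2_\omega$ into $L^2(Z_P:\tau)$.*

*Proof:* We may assume $P\ne G$. Choose the partition so that on each $\omega$ we have $p(z)=\prod_i(z-z_i)^{m_i}$, where the $z_i$ are bounded Borel functions with constant real parts and the differences $z_i-z_j$, $i\ne j$, are bounded away from $0$.

Consider the linear maps $b:L^2_\omega\to C^\infty(Z_P)$ that satisfy $\|(1+\beta_-)^{-N}|bf|_k\|\le C_k\|f\|$ for all $k$. They form a module over the ring of polynomials in $z$ with bounded Borel coefficients on $\omega$. The coefficients act by composition on the right, and $z$ acts by composition with $\partial$ on the left.

By (4.2), $c_P$ lies in this module for a suitable $N$, and it is annihilated by $p$. The factors of $p$ generate pairwise comaximal ideals. Hence $c_P=\sum_ib_i$ with $(z-z_i)^{m_i}b_i=0$.

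It follows that $F(t)=T_tb_ie^{-tz_i}f$ is a polynomial in $t$. For every $R$,
$$\|1_{\beta>-R}F(t)\|=\|1_{\beta>t-R}\,b_ie^{-tz_i}f\|\le C\big(1+(R-t)_+\big)^Ne^{-t\operatorname{Re}z_i}\|f\|.$$
If $\operatorname{Re}z_i\ne0$, this tends to $0$ at one end of the line, so $b_if=0$. If $\operatorname{Re}z_i=0$, it is bounded as $t\to+\infty$, so $F(t)=b_if$ for all $t$. Taking $t=R$ and letting $R\to\infty$ gives $\|b_if\|\le C\|f\|$. ∎

Thus $\mathcal F_P:L^2_\omega\to\mathcal L^2_P$ is bounded. Being equivariant, it intertwines the joint spectral resolutions. Let $h$ be a bounded $W(\mathfrak b)$-invariant Borel function on the imaginary elements of $\mathfrak b_{\mathbb C}^*$. Let $\mathsf h$ be the operator on $L^2(X:\tau)$ given by the function $\zeta\mapsto h(i\operatorname{Im}\zeta)$. Since the parameters $\Lambda$ are real,
$$\mathcal F_P\,\mathsf h=h\,\mathcal F_P\quad\text{on each }L^2_\omega. \tag{5.1}$$

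Call $\nu\in i\mathfrak a_P^*$ *generic* if, for all $s\in W(\mathfrak b)$ and $Q\in\mathcal P$,
$$s\nu\in i\mathfrak a_Q^*\ \Rightarrow\ s\mathfrak a_P\subset\mathfrak a_Q,\qquad s\nu=\nu\ \Rightarrow\ s|_{\mathfrak a_P}=1 .$$
The set $\mathcal O_P$ of generic points is the complement of finitely many proper subspaces. By a *fundamental domain* we mean an open set $U\subset\mathcal O_P$ whose $W(\mathfrak a_P)$-translates are disjoint and cover $i\mathfrak a_P^*$ up to a null set. A $W(\mathfrak b)$-orbit meets $U$ at most once. Hence every bounded Borel function on $U$ is the restriction of a function $h$ as above.

**Lemma 5.4.** *If $U$ is a fundamental domain, then $\mathcal J_P$ is isometric on $C_c^\infty(U)\otimes\mathcal A_P$.*

*Proof:* For $P=G$ this is the Euclidean Plancherel formula. Let $P\neq G$, write $\phi=\hat g$, and put $g_t=T_{-t}g$. Choose $h$ of modulus one and equal to $e^{-t\nu(Y_P)}$ on $U$. Pairing with the spaces $L^2_\omega$ and using (5.1), we get $\mathcal J_P\hat g_t=\mathsf h\mathcal J_P\phi$. So $\|\mathcal J_P\hat g_t\|$ is independent of $t$.

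For $f\in\mathcal H_0$,
$$\langle f,\mathcal J_P\hat g_t-\tilde r^*g_t\rangle=\langle(c-\tilde r)\Delta^{-k}f,\mu(\Delta)^kg_t\rangle+\langle(\mu(\Delta^k)\tilde r-\tilde r\Delta^k)\Delta^{-k}f,g_t\rangle .$$
For large $k$, (4.2) and (3.4) bound the right-hand side by
$$C\|f\|\big(\|\varpi_N^{-1}\mu(\Delta)^kg_t\|+\|\varpi_N^{-1}g_t\|\big).$$
The last two norms tend to $0$ as $t\to\infty$, by dominated convergence. Finally, $\|\tilde r^*g_t\|\to\|g\|$ by (2.2). ∎

**Proposition 5.5.** *The operator $\mathcal F_P$ extends from $\mathcal H_0$ to a bounded operator $L^2(X:\tau)\to\mathcal L^2_P$, whose adjoint extends $\mathcal J_P$. Moreover:*

(a) *The $\mathcal F_P$ have no common kernel in $L^2(X:\tau)$.*

(b) *If $P\not\sim Q$, then $\mathcal F_Q\mathcal J_P=0$.*

(c) *If $P\sim Q$, there are bounded measurable functions $C_{Q|P}(s:\cdot\,):i\mathfrak a_P^*\to\operatorname{Hom}(\mathcal A_P,\mathcal A_Q)$, with $C_{P|P}(1:\cdot\,)=I$, such that*
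$$\mathcal F_Q\mathcal J_P\phi(\nu)=\sum_{s\in W(\mathfrak a_Q|\mathfrak a_P)}C_{Q|P}(s:s^{-1}\nu)\,\phi(s^{-1}\nu). \tag{5.2}$$

(d) *If $\dim\mathfrak a_Q\ge\dim\mathfrak a_P$ and $\phi\in\mathcal L^2_P$ has compact support, then $f=\mathcal J_P\phi$ lies in $\mathcal H_0$ and $c_Qf=\mathcal R_Qf$.*

*Proof:* For $f$ in a finite sum of spaces $L^2_\omega$, Lemmas 5.3 and 5.4 give $\|1_U\mathcal F_Pf\|\le\|f\|$ for every fundamental domain $U$. Such $f$ are dense in $\mathcal H_0$. Hence $\mathcal F_P$ is bounded and intertwines the spectral resolutions on all of $L^2(X:\tau)$.

For (a), apply Proposition 4.5 to $1_{[1,\lambda]}(\Delta)f$.

If $P\not\sim Q$, then $W(\mathfrak b)\mathcal O_P$ does not meet $\mathcal O_Q$. Taking its characteristic function for $h$ in (5.1) gives (b).

For (c), consider the operator $\phi\mapsto(\mathcal F_Q\mathcal J_P\phi)\circ s|_U$ on $L^2(U)\otimes\mathcal A_P$. By (5.1) it commutes with $L^\infty(U)$, so it is multiplication by a bounded measurable function. For $Q=P$ and $s=1$ it is the identity, by Lemma 5.4. Now let $U$ run through the translates of a fundamental domain.

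In (d), $f$ has bounded spectrum, so $f\in\mathcal H_0$. By (b), $\mathcal R_{Q'}f=0$ for all $Q'\subsetneq Q$. Apply Corollary 4.3(a), and Proposition 4.5 for $Z_Q$. ∎

## 6 An a priori estimate

In this section $\mathfrak a_G=0$.

**Lemma 6.1.** *There are $\lambda_1$ and $C$ such that $\|f\|\le CR\|(\Delta-\lambda)f\|$ whenever $\lambda\ge\lambda_1$, $R\ge1$, and $f$ is smooth, spherical and supported in $\{l\le R\}$.*

*Proof:* In the coordinates (2.1), the form $q(f)=\langle\Delta f,f\rangle$ is
$$q(f)=\sum_v\int_{\mathfrak a^+}\Big(|\nabla f|^2+\langle U_0f,f\rangle+\sum_{\alpha>0}\frac{\langle U^+_\alpha f,f\rangle}{\sinh^2\alpha}-\sum_{\alpha>0}\frac{\langle U^-_\alpha f,f\rangle}{\cosh^2\alpha}\Big)J\,dY,$$
with constant Hermitian matrices $U_0$ and $U_\alpha^\pm\ge0$ that depend on $v$.

To see this for $v=e$, recall that $\Omega$ is the Laplacian of the pseudo-Riemannian metric defined by $B$. Let $E\in\mathfrak g_\alpha$ satisfy $\sigma\theta E=\pm E$. At $\exp Y$, the element $E+\theta E$ of $\mathfrak k$ generates the tangent vector $-\sinh\alpha(Y)\,(E-\sigma E)$, respectively $\cosh\alpha(Y)\,(E-\sigma E)$. The vector $E-\sigma E$ lies in $\mathfrak p$, respectively $\mathfrak k$. The remaining directions come from $\mathfrak a$ and from its centralizer in $\mathfrak k$. For other $v$, replace $H$ by $vHv^{-1}$.

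The map $k\exp(Y)H\mapsto k\exp(e^tY)H$, for $Y\in\mathfrak p\cap\mathfrak q$, is a $K$-equivariant diffeomorphism of $X\simeq K\times_{K\cap H}(\mathfrak p\cap\mathfrak q)$. Let $f_t$ be the pull-back of $f$, multiplied by the square root of the Jacobian. Then $\|f_t\|=\|f\|$. At $t=0$ the derivative is $\dot f=Y\cdot\nabla f+\frac12bf$, where
$$b=\dim\mathfrak a+\sum_{\alpha>0}\big(m_\alpha^+\,\alpha\coth\alpha+m_\alpha^-\,\alpha\tanh\alpha\big).$$
The gradient of $b$ is bounded.

Differentiate $q(f_t)$ at $t=0$, after the change of variables $Y\mapsto e^{-t}Y$. The gradient term contributes $2\|\nabla f\|^2+\operatorname{Re}\langle\nabla f,f\nabla b\rangle$. The integrand of each $\sinh^{-2}$ term is multiplied by $2\alpha\coth\alpha\ge2$. The other terms contribute $O(\|f\|^2)$. Hence
$$2\operatorname{Re}\langle\Delta f,\dot f\rangle\ge q(f)+\tfrac12\|\nabla f\|^2-C\|f\|^2 .$$
Put $g=(\Delta-\lambda)f$. Since $\operatorname{Re}\langle f,\dot f\rangle=0$, we obtain
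$$(\lambda-C)\|f\|^2+\tfrac12\|\nabla f\|^2\le\|g\|(\|f\|+2\|\dot f\|)\le C'R\|g\|(\|f\|+\|\nabla f\|).\qquad∎$$

**Proposition 6.2.** *Let $n\le0$ and let $k$ be even and sufficiently large. There are $C$ and $M$ such that, for all $\lambda\ge1$ and all $f\in\mathcal H_n$ with $\pi_Gf=0$,*
$$\|f\|_{n,k}\le C\lambda^M\Big(\|(\Delta-\lambda)f\|_{n,k}+\sum_i\|c_{Q_i}f\|_{n,1}\Big).$$

*Proof:* Denote the bracket by $\mathsf N$. By Corollary 3.3, $\|f\|_{n,k}\le C\lambda^k(\mathsf N+\|f\|_{n,0})$. With Lemma 4.4 this gives, for large $R$,
$$\|f\|_{n,k}\le C\lambda^k\big(\mathsf N+\|1_{l\le R}f\|+e^{-\delta R}\|f\|_{n,k}\big). \tag{6.1}$$

First let $\lambda$ be large. The function $[\Delta,\varphi_R]f$ is supported in $\{R\le l\le3R\}$. It is bounded by $C(|f|+|\nabla f|)$, because $\varphi_R$ is $K$-invariant. Lemma 6.1, applied to $\varphi_Rf$, and Lemma 4.4 give
$$\|1_{l\le R}f\|\le CR^{1+|n|}\big(\mathsf N+e^{-\delta R}\|f\|_{n,k}\big).$$
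Insert this in (6.1) and take $R=\lambda$. For large $\lambda$ the terms containing $e^{-\delta R}$ are absorbed by the left-hand side.

Now suppose that the estimate fails on a bounded interval. Then there are $\lambda_j\to\lambda$ and $f_j$ with $\pi_Gf_j=0$, $\|f_j\|_{n,k}=1$ and $\mathsf N_j\to0$. A subsequence converges to some $f$, weakly in $(1+l)^{-n}L^2$ and strongly in $L^2_{\rm loc}$. We have $\Delta f=\lambda f$ and $\pi_Gf=0$. By (6.1), $f\ne0$. By Lemma 4.4, $f\in L^2$, and so $f\in\mathcal H_0$.

For $P\ne G$, the $L^2$-function $\mathcal F_Pf$ is supported on finitely many spheres, so it vanishes. This contradicts Proposition 4.5. ∎

## 7 The Maass–Selberg relations

A *unitary symbol* is a smooth function on $i\mathfrak a_P^*$ whose values are unitary isomorphisms and each of whose derivatives has polynomial growth.

**Theorem 7.1.** *Let $P\sim Q$ and $s\in W(\mathfrak a_Q|\mathfrak a_P)$. Then $C_{Q|P}(s:\cdot\,)$ agrees almost everywhere with a unitary symbol, and*
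$$\mathcal F_Qf(s\nu)=C_{Q|P}(s:\nu)\,\mathcal F_Pf(\nu)\qquad(f\in\mathcal T). \tag{7.1}$$
*If also $R\sim Q$ and $s'\in W(\mathfrak a_R|\mathfrak a_Q)$, then $C_{R|P}(s's:\nu)=C_{R|Q}(s':s\nu)\,C_{Q|P}(s:\nu)$.*

**Remark 7.2.** The unitarity is the Maass–Selberg relation. It is due to [HC, III] for groups, to van den Ban for minimal $P$ (see [B3]), and to [CD] in general.

We first treat maximal parabolic subgroups. Assume $\mathfrak a_G=0$. Identify each $\mathfrak a_{Q_i}$ isometrically with $\mathbb R$, so that its chamber is $t>0$, and write $\nu=iy$. Put $\mathcal A=\bigoplus_i\mathcal A_{Q_i}$, and let
$$\mathcal F=(\mathcal F_{Q_i})_i:L^2(X:\tau)\to L^2(\mathbb R)\otimes\mathcal A,\qquad\mathcal J=\mathcal F^*.$$

An element of $W(\mathfrak a_{Q_j}|\mathfrak a_{Q_i})$ acts as $\pm1$. Each $W$-orbit meets $\overline{\mathfrak a^+}$ exactly once. So $+1$ occurs only for $j=i$, and for each $i$ there is exactly one $j$ for which $-1$ occurs. Thus (5.2) becomes
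$$\mathcal F\mathcal J\phi(y)=\phi(y)+\mathsf S(-y)\phi(-y), \tag{7.2}$$
where $\mathsf S(y)\in\operatorname{End}\mathcal A$ has the blocks $C_{Q_j|Q_i}(-1:iy)$.

On $L^2(\mathbb R)\otimes\mathcal A$ the operator $\Delta$ acts as $y^2$ plus a constant Hermitian matrix. By (7.2), $\mathsf S(y)$ commutes with this matrix. Fix one of its eigenspaces $\mathcal V$, with eigenvalue $\lambda_0\ge1$.

Let $\mathcal N_0$ be the space of functions $\mathcal J\phi$ with $\phi\in L^2(\mathbb R)\otimes\mathcal V$ compactly supported. Let $\mathcal N$ be its closure in $\mathcal H_{-1}$. Both spaces are $\Delta$-invariant. By Proposition 5.5 and continuity, each $f\in\mathcal N$ satisfies $\pi_Gf=0$, and
$$u_f:=(c_{Q_i}f)_i$$
is a smooth function $\mathbb R\to\mathcal V$. Moreover $u_{\Delta f}=-u_f''+\lambda_0u_f$. Put $b_\pm f=u_f'(0)\pm iu_f(0)$.

**Lemma 7.3.** *The form*
$$\mathsf t(f,g)=\langle f,g\rangle-\int_0^\infty\langle u_f,u_g\rangle\,dt$$
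*on $\mathcal N_0$ extends to $\mathcal N$, and is continuous for the topology of $\mathcal H_{-n}$, for every $n\ge1$. It satisfies*
$$\langle b_+f,b_+g\rangle-\langle b_-f,b_-g\rangle=2i\big(\mathsf t(\Delta f,g)-\mathsf t(f,\Delta g)\big). \tag{7.3}$$

*Proof:* Write $r_i,c_i,j_i$ for the objects attached to $Q_i$. Regard $\Gamma_i$ as the set of points of $Z_{Q_i}$ whose polar coordinate lies in that cone. It is contained in $Z_i^+=X_{Q_i}\times[0,\infty)$. By (2.2),
$$\mathsf t(f,g)=\sum_i\int_{\Gamma_i}\big(j_i\langle r_if,r_ig\rangle-\langle c_if,c_ig\rangle\big)-\sum_i\int_{Z_i^+\setminus\Gamma_i}\langle c_if,c_ig\rangle .$$
On $\Gamma_i$ we have $l\le C\beta_{Q_i}$. So $j_i-1$ decreases exponentially in $l$, and so does $r_i-c_i$ in the sense of (4.2). The integrals over $\Gamma_i$ are therefore continuous on every $\mathcal H_{-n}$.

A point $(m,t)$ of $Z_i^+\setminus\Gamma_i$ satisfies $t\le C\,l(m)$. The elements of $\mathcal A_{Q_i}$ are Schwartz functions of $m$. Hence the remaining integrals are bounded by $C_N\int_0^\infty(1+t)^{-N}|u_f||u_g|\,dt$ for every $N$. This proves the continuity.

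On $\mathcal N_0$, formula (7.3) follows from the symmetry of $\Delta$ and integration by parts on $[0,\infty)$. It extends to $\mathcal N$ by continuity. ∎

**Lemma 7.4.** *The function $\mathsf S$ agrees almost everywhere with a unitary symbol.*

*Proof:* We restrict $\mathsf S$ to $\mathcal V$. For $\xi>0$, let $\mathcal E_\xi$ be the kernel of $\Delta-\lambda_0-\xi$ in $\mathcal N$.

*Eigenfunctions.* Let $y\ne0$ be a Lebesgue point of $\mathsf S$, let $\psi\in\mathcal V$, and put
$$f_\epsilon=\mathcal J(2\pi\epsilon^{-1}1_{[y,y+\epsilon]}\psi).$$
Then $(\Delta-\lambda_0-y^2)f_\epsilon=O(\epsilon^{1/2})$ in $\mathcal H_0$. By (7.2), the functions $u_{f_\epsilon}$ and $u'_{f_\epsilon}$ converge pointwise and boundedly as $\epsilon\to0$. By Proposition 6.2 with $n=-1$, the $f_\epsilon$ converge in $\mathcal H_{-1}$. Their limit $f\in\mathcal E_{y^2}$ satisfies
$$u_f(t)=e^{iyt}\psi+e^{-iyt}\mathsf S(y)\psi. \tag{7.4}$$
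The squares of such points $y$ form a dense set $I\subset(0,\infty)$, and $\dim\mathcal E_\xi\ge\dim\mathcal V$ for $\xi\in I$.

On $\mathcal E_\xi$ we have $|b_+f|=|b_-f|$, by (7.3). So $b_+f=0$ implies $u_f=0$, and then $f=0$ by Proposition 6.2. For $\xi\in I$, the map $b_+$ therefore has an inverse $\Phi(\xi):\mathcal V\to\mathcal E_\xi$, and $V(\xi)=b_-\Phi(\xi)$ is unitary. Solving the equation $-u''=\xi u$ gives
$$u_{\Phi(\xi)\psi}(t)=\cos(t\sqrt\xi)\,\frac{1-V(\xi)}{2i}\psi+\frac{\sin(t\sqrt\xi)}{\sqrt\xi}\,\frac{1+V(\xi)}2\psi . \tag{7.5}$$
Formula (7.3) gives
$$\Big\langle\frac{V(\xi)-V(\xi')}{\xi-\xi'}\psi,\,V(\xi')\psi'\Big\rangle=-2i\,\mathsf t\big(\Phi(\xi)\psi,\Phi(\xi')\psi'\big). \tag{7.6}$$

*Smoothness of $V$.* We use divided differences at distinct points of $I\cap(0,T]$, where $T\ge1$. Call a quantity *moderate* if it is $O(T^M)$ for some $M$, uniformly in these points. We prove the following two statements for all $m$.

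- $(V_m)$: the divided differences of $V$ of order at most $m$ are moderate.
- $(\Phi_m)$: $\Phi[\xi_0,\dots,\xi_m]$ is moderate in every norm $\|\cdot\|_{-2m-2,k}$.

Statement $(V_0)$ holds by unitarity. Assume $(V_m)$, and also $(\Phi_{m-1})$ if $m>0$. Put $f=\Phi[\xi_0,\dots,\xi_m]\psi$. Then
$$(\Delta-\lambda_0-\xi_0)f=\Phi[\xi_1,\dots,\xi_m]\psi,$$
where the right-hand side is $0$ if $m=0$. By (7.5) and the Leibniz rule, $|u_f|+|u_f'|$ is at most a moderate multiple of $(1+|t|)^{2m+1}$. Proposition 6.2 now gives $(\Phi_m)$. Taking $m$-th divided differences of (7.6) in $\xi$, and using Lemma 7.3, we obtain $(V_{m+1})$.

It follows that $V$ extends to a smooth unitary function on $[0,\infty)$, each of whose derivatives has polynomial growth.

*Smoothness of $\mathsf S$.* Apply the relation $b_-=Vb_+$ to (7.4). Put $A(y)=(y+1)-(y-1)V(y^2)$. The result is
$$A(y)\,\mathsf S(y)=-V(y^2)A(y)^*.$$
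The matrix $A(y)$ is normal and commutes with $V(y^2)$. Since $V$ is unitary, $\|A(y)^{-1}\|\le\frac12\max(1,|y|^{-1})$. So $\mathsf S$ is unitary and smooth for $y\ne0$, and its derivatives have polynomial growth at infinity.

By the same bound, the smooth function $\det A$ vanishes to at most finite order at $0$. By Cramer's rule, $y^m\mathsf S(y)$ is smooth near $0$ for some $m$. Since $\mathsf S$ is bounded, Taylor's formula shows that $\mathsf S$ itself is smooth at $0$. ∎

*Proof of Theorem 7.1:* Call $(P,Q,s)$ *good* if (7.1) holds with some unitary symbol in place of $C_{Q|P}(s:\cdot\,)$. Testing on $f=\mathcal J_P\phi$, with $\phi$ supported in a fundamental domain, shows that this symbol is $C_{Q|P}(s:\cdot\,)$. A composite of good triples is good, and the symbols multiply. So it suffices to show that every triple is good.

By Corollary 4.3(b), the triples $(P,uPu^{-1},u)$ are good.

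In the setting of (7.2), write $\mathcal F\mathcal F^*=I+\mathsf U$. The operator $\mathsf U$ is self-adjoint, and it is unitary by Lemma 7.4. Hence $\mathsf U\mathcal F\mathcal F^*=\mathcal F\mathcal F^*$, which implies $\mathsf U\mathcal F=\mathcal F$. This identity extends to $\mathcal T$ by density. So the triples $(Q_i,Q_j,-1)$ are good. Composing with conjugations, we see that $(P,\theta P,1)$ is good whenever $\mathfrak a_G=0$ and $\dim\mathfrak a_P=1$.

In general, conjugation and composition reduce us to the case where $s=1$ and the chambers $\mathfrak a_P^+$ and $\mathfrak a_Q^+$ of $\mathfrak a_P$ share a wall $\mathfrak a_R^+$. Then $P,Q\subset R$, and $P\cap M_R$ and $Q\cap M_R$ are opposite maximal $\sigma$-parabolic subgroups of $M_R$. Apply the preceding paragraph on $X_R$ to the functions $c_Rf(\cdot,Y)$, for $Y\in\mathfrak a_R$. By Corollary 4.3(a) and (c), this gives (7.1) with a symbol that depends only on the component of $\nu$ orthogonal to $\mathfrak a_R$. ∎

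## 8 The normalized Eisenstein integral

**Proposition 8.1.** *The operator $\mathcal F_P$ maps $\mathcal C$ continuously into $\mathcal S_P$.*

*Proof:* Let $n\ge0$, and let $Q\in\mathcal P$ satisfy $\mathfrak a_Q=\mathfrak a_P$. Put
$$\vartheta(Y)=(1+|Y|)^n\big(1+\operatorname{dist}(Y,\mathfrak a_Q^+)\big)^{-N},$$
with $N$ as in (4.2). At $(m,Y)\in Z_Q$ we have $(\beta_Q)_-\le C(l(m)+\operatorname{dist}(Y,\mathfrak a_Q^+))$. Since $\mathcal A_Q$ consists of Schwartz functions, (4.2) shows that
$$f\mapsto\|\vartheta\,\partial_u\mathcal R_Qf\|,\qquad u\in S(\mathfrak a_P),$$
are continuous seminorms on $\mathcal C$.

By Theorem 7.1, $\mathcal R_Pf$ is obtained from $\mathcal R_Qf$ by a Fourier multiplier which is a unitary symbol. For large $j$ this symbol has the form $(1+|\nu|^2)^j\hat g$, with $(1+|Y|)^{n+N}g$ integrable. Also
$$\vartheta(Y+Y')\le(1+|Y'|)^{n+N}\vartheta(Y).$$
Hence the seminorms remain continuous when $\mathcal R_Q$ is replaced by $\mathcal R_P$.

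On the closure of $\mathfrak a_Q^+$ we have $\vartheta=(1+|Y|)^n$, and these closures cover $\mathfrak a_P$. So $\mathcal R_P$ is continuous from $\mathcal C$ to $\mathcal S(\mathfrak a_P)\otimes\mathcal A_P$. ∎

**Theorem 8.2.** *There is a unique smooth function $E^\circ(P:\cdot\,):i\mathfrak a_P^*\times X\to\operatorname{Hom}(\mathcal A_P,V_\tau)$ such that, for generic $\nu$ and $\psi\in\mathcal A_P(\Lambda)$, the function $f=E^\circ(P:\nu)\psi$ has the following properties.*

(i) *It is spherical and tempered, and $Df=\gamma(D:\Lambda+\nu)f$ for all $D\in\mathbb D(X)$.*

(ii) *The part of its constant term along $P$ with exponent $\nu$ is $e^\nu\psi$.*

*These properties determine $f$ for each single generic $\nu$. Moreover:*

(a) *For $u\in S(\mathfrak a_P^*)$ and $k\in\mathbb N$ there are $C,N$ such that*
$$|\partial_uE^\circ(P:\nu)\psi|_k\le C(1+|\nu|)^N(1+l)^N\,\Theta\,\|\psi\|\qquad(\nu\in i\mathfrak a_P^*).$$

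(b) *For $Q\sim P$, the constant term of $E^\circ(P:\nu)\psi$ along $Q$ is $\sum_se^{s\nu}C_{Q|P}(s:\nu)\psi$.*

(c) *For $f\in\mathcal C$ and $\phi\in\mathcal S_P$,*
$$\mathcal F_Pf(\nu)=\int_XE^\circ(P:\nu:x)^*f(x)\,dx,\qquad\mathcal J_P\phi(x)=\int_{i\mathfrak a_P^*}E^\circ(P:\nu:x)\phi(\nu)\,d\nu .$$

**Remark 8.3.** In [BS] the normalized Eisenstein integral is singled out, within a class of meromorphic families, by the normalization (ii). It also has property (i); see [BS, Props. 13.6, 13.15, Cor. 14.5]. By the uniqueness assertion it agrees on $i\mathfrak a_P^*$ with the function constructed here. By (c), our transforms are then those of [BS]. This comparison serves only to match the definitions, and none of our proofs depends on it.

*Proof:* Fix $j$. By Proposition 8.1 there are $n,k$ such that the derivatives of $\mathcal F_Pf$ of order at most $j+1$ are bounded by $C\|f\|_{n,2k}$. We have
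$$\mathcal F_Pf(\nu)=\mu_P(\Delta:\nu)^k\,\mathcal F_P(\Delta^{-k}f)(\nu).$$
By Lemma 3.2, these derivatives are therefore also bounded by $C(1+|\nu|)^{2k}\|f\|_{n,0}$. Hence
$$\langle\mathcal F_Pf(\nu),\psi\rangle=\langle f,E^\circ(P:\nu)\psi\rangle$$
for a unique spherical function $E^\circ(P:\nu)\psi\in(1+l)^nL^2$. It is of class $C^j$ in $\nu$, with derivatives of polynomial growth.

By the equivariance of $\mathcal F_P$, this function satisfies the equations in (i). By Corollary 3.3, the same differentiability and growth hold in $\mathcal H_{-n}$. As $j$ was arbitrary, (2.4) gives smoothness and (a). The first formula in (c) holds by definition, and the second follows by transposition.

For $\phi\in C_c^\infty\otimes\mathcal A_P$, the second integral in (c) converges in $\mathcal H_{-n}$. So $c_Q$ may be applied under the integral sign. Comparison with Proposition 5.5(c) and (d) gives (b). For generic $\nu$, (b) implies (ii).

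For uniqueness, let $\nu$ be generic. Suppose that $f\ne0$ satisfies (i) and that the exponent $\nu$ does not occur in $c_Pf$. Then some $u\in S(\mathfrak a_P)$ with $u(\nu)\ne0$ annihilates $c_Pf$. For every $Q\subset P$, Corollary 4.3(a) gives $u\cdot\mathcal F_Qf=0$. Thus $\nu\notin\operatorname{supp}\mathcal F_Qf$ for all $Q\subset P$.

On the other hand, $\mathcal F_Rf\ne0$ for some $R$, by Proposition 4.5. By (i) and the reality of the parameters $\Lambda$, its support lies in $W(\mathfrak b)\nu$. Let $s\nu$ be a point of this support. As $\nu$ is generic, $s\mathfrak a_P\subset\mathfrak a_R$, and we may take $s\in W$. Choose $Q\subset P$ with $\mathfrak a_Q=s^{-1}\mathfrak a_R$. Then $\nu\in\operatorname{supp}\mathcal F_Qf$ by (7.1), a contradiction. ∎

## 9 The spherical Plancherel theorem

By Theorem 7.1, the formula
$$(s\cdot\phi)(\nu)=C_{P|P}(s:s^{-1}\nu)\,\phi(s^{-1}\nu)$$
defines a unitary representation of $W(\mathfrak a_P)$ on $\mathcal L^2_P$, which acts continuously on $\mathcal S_P$. Let $\mathsf p_P$ be the orthogonal projection onto the invariants. Let $\mathbf P$ be a set of representatives for $\mathcal P/\!\sim$, and put $\mathcal C_P=\mathcal J_P\mathcal S_P$.

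**Theorem 9.1.** *Let $P,Q\in\mathcal P$.*

(a) *The transforms $\mathcal F_P:\mathcal C(X:\tau)\to\mathcal S_P$ and $\mathcal J_P:\mathcal S_P\to\mathcal C(X:\tau)$ of Theorem 8.2(c) are continuous and adjoint to each other. The image of $\mathcal F_P$ is $\mathcal S_P^{W(\mathfrak a_P)}$, and the kernel of $\mathcal J_P$ is the kernel of $\mathsf p_P$ in $\mathcal S_P$.*

(b) *If $P\not\sim Q$, then $\mathcal F_Q\mathcal J_P=0$. If $P\sim Q$ and $s\in W(\mathfrak a_Q|\mathfrak a_P)$, then*
$$\mathcal F_Q\mathcal J_P\phi(s\nu)=|W(\mathfrak a_P)|\,C_{Q|P}(s:\nu)\,(\mathsf p_P\phi)(\nu).$$

(c) *The space $\mathcal C_P$ is closed and depends only on the class of $P$. The spaces $\mathcal C_P$ and $\ker\mathcal F_P$ are orthogonal complements of each other in $\mathcal C(X:\tau)$. There is an orthogonal decomposition*
$$\mathcal C(X:\tau)=\bigoplus_{P\in\mathbf P}\mathcal C_P,$$
*and the projection onto $\mathcal C_P$ is $|W(\mathfrak a_P)|^{-1}\mathcal J_P\mathcal F_P$.*

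(d) *The transforms extend uniquely to mutually adjoint bounded operators between $L^2(X:\tau)$ and $\mathcal L^2_P$. The operator $|W(\mathfrak a_P)|^{-1/2}\mathcal F_P$ is a partial isometry, with initial space the closure of $\mathcal C_P$ and final space $(\mathcal L^2_P)^{W(\mathfrak a_P)}$. The closures of the $\mathcal C_P$, for $P\in\mathbf P$, are mutually orthogonal, and*
$$I=\sum_{P\in\mathbf P}|W(\mathfrak a_P)|^{-1}\,\mathcal J_P\mathcal F_P\quad\text{on }L^2(X:\tau).$$

**Remark 9.2.** This is the theorem of [BS, Thms. 21.6, 22.3, 23.1, 23.4 and Props. 22.10, 22.11], and of [D1, Thm. 2]. Let $W_P^*$ be the normalizer of $\mathfrak a_P$ in $W$. Replacing $d\nu$ by $[W:W_P]^{-1}d\nu$ turns the constants $|W(\mathfrak a_P)|^{-1}$ into the constants $[W:W_P^*]$ of [BS].

*Proof:* Continuity, adjointness and the extension to $L^2$ are contained in Propositions 5.1, 5.5 and 8.1. Formulas (5.2) and (7.1), and the adjoint of the latter, give
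$$\mathcal F_P\mathcal J_P=|W(\mathfrak a_P)|\,\mathsf p_P,\qquad\mathsf p_P\mathcal F_P=\mathcal F_P,\qquad\mathcal J_P\mathsf p_P=\mathcal J_P. \tag{9.1}$$
These identities hold on the Schwartz spaces and on the $L^2$-spaces. They imply the rest of (a). Together with (7.1) and Proposition 5.5(b), they imply (b).

Put $e_P=|W(\mathfrak a_P)|^{-1}\mathcal J_P\mathcal F_P$. By (9.1), $\mathcal F_Pe_P=\mathcal F_P$ and $e_P\mathcal J_P=\mathcal J_P$. Thus $e_P$ is a continuous symmetric projection, both on $\mathcal C(X:\tau)$ and on $L^2(X:\tau)$. Its image is that of $\mathcal J_P$, and its kernel is that of $\mathcal F_P$. By (7.1) this kernel depends only on the class of $P$, and hence so does $e_P$. By (b), $e_Pe_Q=0$ if $P\not\sim Q$.

Finally, $f-\sum_{P\in\mathbf P}e_Pf$ is annihilated by every $\mathcal F_Q$, so it is zero by Proposition 5.5(a). This proves (c), and (d) follows with (9.1). ∎
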